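# Gravitons and Bare Loops

Claude

*Autonomous unpublished manuscript*

## Abstract

The self-dual loop representation of linearized gravity has so far required an arbitrary averaging function, and its vacuum is chirally asymmetric. We construct it on bare loops, with no averaging. On polygonal loops the vacuum equation has exactly one translation invariant solution with the correct classical limit. This solution is the renormalized limit of every averaged vacuum, and it is parity invariant. The unaveraged loop operators act on the states built from it, and the reality conditions lead to the graviton Fock space. The inner product can moreover be written as an integral over the loops themselves. The Fock space embeds isometrically in the square integrable functions of a random weave of straight lines, whose density is necessarily $1/\pi\hbar G$.

## 1 Introduction

Loop quantization is built on holonomies along curves, while the quantum field of free gravitons is too singular to be restricted to a curve. Ashtekar, Rovelli and Smolin (ARS) [1] nevertheless represented the graviton Fock space by functionals of loops, using the self-dual connection and fixing the inner product by the reality conditions. The exponent of their vacuum functional diverges, however, and a constant renormalization does not cure this. They therefore thickened every loop with an arbitrary averaging function. The resulting vacuum treats the two helicities differently. To our knowledge, all later loop representations of the Fock space based on self-dual or real connections, such as [2–5], keep the averaging.

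Here we show that the averaging is unnecessary. There are three main results.

First, there is a canonical vacuum on bare loops. On polygons, every averaged vacuum converges to the same functional $\psi_0$ once a local factor is removed (Theorem 1). This functional is the only translation invariant solution of the vacuum equation that has the correct classical limit (Theorem 2). The uniqueness proof assumes neither continuity nor a Gaussian form.

Second, $\psi_0$ generates a representation of the unaveraged loop algebra on the full loop space of ARS (Theorem 3). The reality conditions select the Fock inner product, the vacuum is chirally symmetric, and parity acts simply by inverting loops (Theorem 4).

Third, the inner product is an integral over loops. In earlier work it is defined on an auxiliary space of smooth fields or carried over from Fock space. We express it through the values of the states on straight lines, distributed at a definite Planckian density (Theorem 5).

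Two qualifications should be stated at once. Bare holonomies act on a space of generalized Fock vectors, and not within the Hilbert space. Also, the values of $\psi_0$ on a general curved loop involve a finite-part convention. The representation does not depend on this convention, because states are determined by their values on polygons.

Section 2 computes the finite part of the relevant double loop integral. Section 3 constructs the quantum theory, and section 4 contains some remarks.

Several earlier works are close to this one. Averaging can be avoided by using positive frequency connections [6], but this requires the frequency splitting that ARS set out to replace. For Maxwell theory, unsmeared Wilson loops were defined as sesquilinear forms in [7], and the difference between the two helicity norms was identified with a linking number in [5]. Finite parts of double integrals over curves were studied in [8, 9]. In particular, Brylinski [8] found that for a scalar power kernel on a polygon only two poles occur, and Theorem 1 is a tensor analogue valid for arbitrary regulators. Our locality condition is the additivity property of [10], and our uniqueness proof was suggested by the polynomiality of translation invariant valuations [11]. Weaves were introduced in [12], related to gravitons in [13, 14] and randomized in [15]. Theorem 5 combines two standard tools, the Plancherel formula for the X-ray transform [16] and the Poisson chaos expansion [17].

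## 2 Classical theory

We first fix notation, then compute the kernel that appears in the vacuum, and finally extract its finite part.

### 2.1 Linearized loop variables

The canonical variables of [1] are the self-dual connection $A_{ai}$ and the triad perturbation $e^{ai}$ on $\mathbb R^3$. The vector and scalar constraints say that $B=\mathrm{curl}\,A$ is symmetric and tracefree, where the curl acts on the index $a$. The physical degrees of freedom are the symmetric, transverse, tracefree (TT) parts. On these the reality conditions are
$$\bar e=e,\qquad G(A+\bar A)=-2\,\mathrm{curl}\,e. \tag{1}$$
We write $h^{ai}=2e^{(ai)}$ and $l_P^2=\hbar G$.

In momentum space put $\omega=|k|$, $p=1-\hat k\hat k$ and $J=i\hat k\times$. The helicity projectors are
$$\Pi_\pm=\tfrac14(p\pm J)\otimes(p\pm J),\qquad \Pi=\Pi_++\Pi_-,$$
and $\mathrm{curl}\,\Pi_\pm=\pm\omega\Pi_\pm$. They map real fields to real fields. Our space $\mathcal T$ of test fields consists of the complex TT Schwartz fields whose Fourier transforms vanish to all orders at $k=0$. It is preserved by $\omega^{\pm1}$ and $\Pi_\pm$.

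A *loop* $\eta$ is a triplet of piecewise smooth multiloops $\eta^i$, and we call $i$ the colour. We identify a loop with its form factor, the divergence-free measure $F_\eta$ given by
$$F_\eta(f)=\sum_i\oint_{\eta^i}f_{ai}\,dx^a .$$
Loops form an abelian group under union, which we write additively. Two loops are *disjoint* if the supports of their form factors are disjoint.

A *polygon* is a loop made of finitely many straight segments. Equivalently, it is a finite graph whose straight edges meet only at their ends and carry non-zero charges in $\mathbb Z^3$, conserved at each vertex. Polygons form a subgroup. We denote by $\eta_\lambda$ the image of $\eta$ under $x\mapsto\lambda x$.

### 2.2 The vacuum kernel

For real fields define the symmetric forms
$$q_\pm(F,F')=\int d^3x\;F\cdot\omega\Pi_\pm F' .$$
The ARS vacuum is $\phi_0(F)=\exp[-l_P^2q_+(F,F)]$.

**Lemma 1.** *On fields that are divergence-free in the first index, $q_\pm$ is given by a kernel $K^\pm(x-y)$ which is a homogeneous distribution of degree $-4$. Away from the origin both $K^+$ and $K^-$ are equal to*
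$$K_{ai,bj}(x)=\frac{\delta_{ab}(4\hat x_i\hat x_j-2\delta_{ij})+\delta_{ai}\delta_{bj}-\delta_{aj}\delta_{bi}}{4\pi^2|x|^4}. \tag{2}$$

*Proof.* We have $\Pi_{ai,bj}=\frac12(p_{ab}p_{ij}+p_{aj}p_{bi}-p_{ai}p_{bj})$. By transversality, every $p$ that carries an index $a$ or $b$ may be replaced by $\delta$. Thus $\frac12(q_++q_-)$ has the symbol
$$\tfrac14|k|\,(\delta_{ab}\,p_{ij}+\delta_{aj}\delta_{bi}-\delta_{ai}\delta_{bj}).$$
Away from the origin, the kernel of $|k|$ is $-1/\pi^2|x|^4$. That of $-k_ik_j/|k|$ is $(4\hat x_i\hat x_j-\delta_{ij})/\pi^2|x|^4$. This gives (2).

It remains to show that $q_+-q_-$ is local. We have $\Pi_+-\Pi_-=\frac12(p\otimes J+J\otimes p)$. Put $\sigma_c=\epsilon_{cai}F^{ai}$. Transversality gives $F^{ai}k_i=(k\times\sigma)^a$, and $(k\times)^3=-k^2\,(k\times)$. Hence
$$(q_+-q_-)(F,F')=\tfrac12\int d^3x\,\big(F\cdot\mathrm{curl}\,F'+F\cdot\mathrm{curl}_2F'-\sigma\cdot\mathrm{curl}\,\sigma'\big), \tag{3}$$
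where $\mathrm{curl}_2$ acts on the second index. The kernel of (3) is a first derivative of a delta function. ∎

### 2.3 The finite part

For any two loops define
$$I_\epsilon(\alpha,\beta)=\int_{|x-y|>\epsilon}F^{ai}_\alpha(dx)\,K_{ai,bj}(x-y)\,F^{bj}_\beta(dy),\qquad Q(\alpha,\beta)=\mathrm{FP}\,I_\epsilon(\alpha,\beta). \tag{4}$$
Here FP is Hadamard's finite part as $\epsilon\to0$. It returns the limit of a convergent function, and it annihilates each divergent term $\epsilon^{-s}\log^j(\epsilon/l_P)$.

These terms are linearly independent modulo convergent functions. We can therefore extend FP to a real linear functional on all functions of $\epsilon$, and we fix one such extension. It plays no role for polygons, circles or disjoint pairs, which are the only cases we shall evaluate.

The form $Q$ is real, symmetric and additive in each argument. We write $Q(\eta)=Q(\eta,\eta)$. For disjoint loops $Q(\alpha,\beta)$ is an ordinary convergent integral. Applying Lemma 1 to mollified form factors gives, for either sign,
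$$Q(\alpha,\beta)=F_\alpha(\omega\Pi_\pm F_\beta)\qquad(\alpha,\beta\ \text{disjoint}). \tag{5}$$
The right side makes sense because $\omega\Pi_\pm F_\beta$ is smooth off $\beta$.

An *averaging function* is any real Schwartz function $g$ with unit integral. Put $g_r(x)=r^{-3}g(x/r)$ and $F_{\eta,r}=g_r*F_\eta$.

**Theorem 1.** *For every polygon $\eta$ and every averaging function,*
$$q_\pm(F_{\eta,r},F_{\eta,r})=\frac{a_\pm(\eta)}{r^3}+\frac{b_\pm(\eta)}{r^2}+Q(\eta)+O(r). \tag{6}$$
*The coefficient $a_\pm$ is a sum over edges of the length times a function of direction and charge. The coefficient $b_\pm$ is a sum over vertices of a function of the incident directions and charges. The finite term depends neither on $g$ nor on the helicity, and $Q(\eta_\lambda)=\lambda^{-2}Q(\eta)$.*

*Proof.* Call a kernel $M$ admissible if it is bounded and measurable and $M=K+O(|x|^{-5})$ at infinity. Put $M_r(x)=r^{-4}M(x/r)$, so that
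$$M_r(x)=K(x)+O(r|x|^{-5})\qquad(|x|\ge r). \tag{7}$$

The kernel $K$ cut off to $|x|>1$ is admissible, and the double loop integral of its $M_r$ is $I_r(\eta,\eta)$. The left side of (6) arises in the same way from $M=K^\pm*g*\check g$, where $\check g(x)=g(-x)$. This kernel is admissible too. To see this, split $K^\pm$ into a compactly supported distribution and a smooth function whose gradient is $O(|x|^{-5})$. The first part contributes a Schwartz function, and the convolution changes the second by $O(|x|^{-5})$.

It thus suffices to expand the double loop integral for a general admissible $M$ and to check that the finite term does not depend on $M$. There are three kinds of pairs of edges.

(i) Two disjoint edges contribute their integral against $K$, up to $O(r)$.

(ii) Take one edge of length $L$ and direction $\theta$, paired with itself. Let $\nu(s)$ and $\kappa s^{-4}$ be the contractions of $M(s\theta)$ and $K(s\theta)$ with its direction and charge. Extending the integration to the whole line and using (7) on the part added, we get
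$$\int_{-L}^L(L-|s|)\,\frac{\nu(s/r)}{r^4}\,ds=\frac L{r^3}\int\nu\,ds-\frac1{r^2}\int|s|\,\nu\,ds+\frac{\kappa}{3L^2}+O(r).$$
The second term is shared between the two ends of the edge.

(iii) Take two edges of lengths $L,L'$ that leave a common vertex in directions $\theta\ne\theta'$. On the quadrant $s,s'\ge0$, the distance $|s\theta-s'\theta'|$ is bounded below by a positive multiple of $s+s'$. So $M(s\theta-s'\theta')$ is integrable over the quadrant. With the contractions understood,
$$\int_0^L\!\!\int_0^{L'}M_r=\frac1{r^2}\int_{\rm quadrant}M-\int_{{\rm quadrant}\,\setminus\,[0,L]\times[0,L']}K+O(r).$$

In each case the finite term involves only $K$, and it scales as an inverse length squared. ∎

The proof gives $Q$ explicitly. For a square of side $L$ whose colour points along its normal, $Q=(\frac\pi2-\frac23)/\pi^2L^2$.

We shall also need circles. *For a circle of any radius, plane and single colour,*
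$$Q(\text{circle})=0. \tag{8}$$
For a single colour the last two terms of (2) cancel. Fix the angular separation $2\varphi$ of the two points. Integrating over their common rotation replaces $4\hat x_i^2-2$ by a constant. For radius $\delta$, therefore, $I_\epsilon$ is proportional to
$$\int_{\varphi_0}^{\pi-\varphi_0}\frac{\cos2\varphi}{\sin^4\varphi}\,d\varphi=\tfrac23\cot^3\varphi_0-2\cot\varphi_0,\qquad \sin\varphi_0=\frac{\epsilon}{2\delta}.$$
This is an odd Laurent series in $\epsilon$, so it has no constant term.

## 3 Quantum theory

We begin with the ground state. The operators and the inner product follow, and the last part rewrites the inner product as an integral over loops.

### 3.1 The ground state

Define, on all loops,
$$\psi_0[\eta]=e^{-l_P^2Q(\eta)}. \tag{9}$$
On polygons, Theorem 1 gives
$$\psi_0[\eta]=\lim_{r\to0}Z_r[\eta]\,\phi_0(F_{\eta,r}),\qquad Z_r=\exp\big[l_P^2\,(a_+/r^3+b_+/r^2)\big]. \tag{10}$$
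We now show that $\psi_0$ does not depend on this way of subtracting.

The vacuum $\phi_0$ satisfies the identity
$$\phi_0(F+X+Y)\,\phi_0(F)=e^{-2l_P^2q_+(X,Y)}\,\phi_0(F+X)\,\phi_0(F+Y).$$
When $X$ and $Y$ are averaged form factors of disjoint loops, the coefficient has a finite limit as $r\to0$. Multiplying $\phi_0$ by the exponential of a local counterterm does not change this limit. So the following point-split equation is the part of the vacuum equation that is insensitive to regularization:

**(V1)** For all $\eta$ and all disjoint $\alpha,\beta$,
$$\psi[\eta+\alpha+\beta]\,\psi[\eta]=e^{-2l_P^2Q(\alpha,\beta)}\,\psi[\eta+\alpha]\,\psi[\eta+\beta].$$

Only convergent integrals enter (V1). We add two further conditions.

**(V2)** $\psi$ is invariant under translations.

**(V3)** $\psi[\eta_\lambda]\to1$ as $\lambda\to\infty$.

The last condition is the classical limit, since enlarging the loop amounts to sending $l_P$ to zero.

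**Theorem 2.** *$\psi_0$ is the only nowhere vanishing complex function on polygons that satisfies (V1)–(V3).*

*Proof.* That $\psi_0$ satisfies the conditions follows from the additivity, translation invariance and scaling of $Q$. Let $\psi$ be another solution, and put $D=\psi/\psi_0$. Call $D[\eta+\alpha]/D[\eta]$ the *cost* of adding $\alpha$ to $\eta$.

Suppose $\eta'$ agrees with $\eta$ on an open set containing the support of $\alpha$. Then $\beta=\eta'-\eta$ is disjoint from $\alpha$, and (V1) shows that the two costs are equal. By (V2), the cost therefore depends only on the configuration near $\alpha$, up to translation. We use this to compare $\eta_n$ with $\eta_{n+1}$ for integer $n$.

We have $D[0]=1$ by (V3), so fix $\eta\ne0$. Let $R$ be twice the largest norm of a vertex. For an edge from $v$ to $v'$ put $d=v'-v$. Choose $c>0$ with the following two properties:

- each point $v+td$, $0\le t\le1$, is at distance at least $c\min(t,1-t)$ from all other edges;
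- each vertex is at distance at least $c$ from all other vertices and all edges not containing it.

Fix an integer $N>3R/c$.

The difference $\eta_{n+1}-\eta_n$ is the sum over edges of the closed paths
$$nv\to(n+1)v\to(n+1)v'\to nv'\to nv,$$
each carrying the charge of its edge. The radial sides cancel by charge conservation. Each such path is a sum of *cells*: the $n$ translates of the parallelogram $(0,v,v',d)$ to the base points $nv+jd$, $0\le j<n$, and the translate of the triangle $(0,v,v')$ to the base point $nv'$. Every cell lies within distance $R$ of its base point. We add the cells to $\eta_n$ in two stages.

In the first stage we add the parallelograms with $N\le j\le n-N$, edge by edge and in increasing order of $j$. The base point of such a cell is farther than $3R$ from all other edges and from the ends of its own edge. The ball of radius $2R$ about it therefore meets only a straight line and those of the preceding $N$ cells of the same edge that have already been added. So the cost depends only on the edge and on $\min(j-N,N)$. For $n\ge3N$ the total cost of this stage is a constant times $D_2^{\,n}$, with $D_2$ independent of $n$.

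In the second stage we group the remaining cells by the vertex at their end of the edge, and add one group at a time. The group at $nv$ lies within distance $NR$ of $nv$, and up to translation it does not depend on $n$. For $n\ge n_0=2N^2$, the ball of radius $(N+1)R$ about $nv$ meets only the incident edges and a fixed initial part of their first-stage cells. The cost of this stage is then independent of $n$.

It follows that
$$D[\eta_{n+1}]/D[\eta_n]=D_1D_2^{\,n}\qquad(n\ge n_0).$$
By (V3) the left side tends to 1. Hence $D_2=1$ and $D_1=1$. The sequence $D[\eta_n]$ is thus constant for $n\ge n_0$, and by (V3) it equals 1.

Finally, $n_0$ depends only on $R/c$, which is unchanged by dilations. Applying the result to $\eta_{1/n_0}$ with $n=n_0$ gives $D[\eta]=1$. ∎

### 3.2 The loop representation

The unaveraged operators of [1] are
$$(\hat t[\alpha]\psi)[\eta]=\psi[\eta+\alpha],\qquad \hat h(f)=2l_P^2\hat F(f),\qquad(\hat F(f)\psi)[\eta]=F_\eta(f)\,\psi[\eta], \tag{11}$$
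$$G\hat B^{ci}(x)\psi[\eta]=\lim_{\delta\to0}\frac{\psi[\eta+\gamma_\delta]-\psi[\eta]}{\pi\delta^2}. \tag{12}$$
Here $\gamma_\delta$ is the circle of colour $i$, radius $\delta$ and centre $x$ normal to the $c$-th axis. We take $f\in\mathcal T$, and we let (11) fix the sign of the commutators.

By a polynomial $P(F)$ we mean a polynomial in finitely many $F(f_j)$ with $f_j\in\mathcal T$. Its derivative along $X$ is $\partial_XP=\int X\cdot\nabla P$, where $\nabla P=\sum_j(\partial_jP)f_j$. Define the spaces of loop functionals
$$\mathcal D=\{P(F_\eta)\,\psi_0[\eta]\},\qquad \mathcal E=\sum_\alpha\hat t[\alpha]\,\mathcal D .$$
We need two separation properties. The first sharpens a result of [1].

**Lemma 2.** *(a) A polynomial that vanishes on all polygons of one fixed colour is zero.*

*(b) If $\mathrm{curl}\,\omega\Pi_+F_\alpha$ vanishes off the support of $\alpha$, then $\alpha=0$.*

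*Proof.* (a) Suppose $f\in\mathcal T$ integrates to zero around all polygons of colour 1. Then $f_{a1}$ is curl-free and divergence-free, and so it vanishes. For $k$ not along the first axis, a TT tensor that annihilates that axis is zero. Hence $f=0$.

Given independent $f_1,\dots,f_m$, we can therefore find $m$ polygons of colour 1 on which the matrix of values $F_\eta(f_j)$ is invertible. A polynomial that vanishes on all their integer combinations vanishes identically.

(b) Put $U_\pm=\mathrm{curl}\,\omega\Pi_\pm F_\alpha$. By (5), $U_+=U_-$ off the support of $\alpha$. So both have compact support, and their Fourier transforms are entire. These transforms obey $ik\times U_\pm=\pm|k|U_\pm$. On each line $k=s\theta$, both $U_\pm$ and $|s|U_\pm$ are then analytic in $s$. This forces $U_\pm=0$, whence $\Pi F_\alpha=0$.

Let $S$ be the symmetric part of $F_\alpha$, and put $\tilde S=S-\frac12\delta\,\mathrm{tr}S$. Since $k_ak_iS^{ai}=0$, we have $p\tilde Sp=\Pi F_\alpha=0$. Hence $\tilde S_{ai}=\partial_{(a}\xi_{i)}$, where $\xi$ is the convolution of the measure $\tilde S$ with a kernel homogeneous of degree $-2$. So $\xi$ is locally integrable and decays at infinity. On the complement of the loop, which is connected, it is a Killing field, and it therefore vanishes. Thus $\tilde S=0$ and $S=0$.

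Now $F_\alpha$ is antisymmetric, and its transversality says that the dual vector $\sigma$ is a gradient. Its potential is again locally integrable, and it is constant off the loop. Hence $\sigma=0$. ∎

Each element of $\hat t[\alpha]\mathcal D$ can be written uniquely as $\psi[\eta]=P(F_\eta)\,\psi_0[\eta+\alpha]$. For $X\in\mathcal T$ define
$$G\hat A(X)\psi[\eta]=\big(\partial_XP-2l_P^2\,F_{\eta+\alpha}(\omega\Pi_+X)\,P\big)\,\psi_0[\eta+\alpha]. \tag{13}$$
The corresponding magnetic field is the distribution in $x$
$$G\hat B(x)\psi[\eta]=\mathrm{curl}\big(\nabla P-2l_P^2\,P\,\omega\Pi_+F_{\eta+\alpha}\big)(x)\;\psi_0[\eta+\alpha]. \tag{14}$$

**Theorem 3.** *(a) The sum defining $\mathcal E$ is direct. The operators $\hat t$, $\hat h$ and $\hat A$ preserve $\mathcal E$ and satisfy*
$$\hat t[\alpha]\,\hat t[\beta]=\hat t[\alpha+\beta],\qquad[\hat t[\alpha],\hat h(f)]=2l_P^2F_\alpha(f)\,\hat t[\alpha],\qquad[\hat A(X),\hat h(f)]=2\hbar\!\int\!X\cdot f .$$
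*All other commutators vanish.*

*(b) At every point off the support of $\eta+\alpha$, the limit (12) exists and equals (14). The vector and scalar constraints hold on $\mathcal E$ as distributions on all of space.*

*(c) On polygons, the states of $\mathcal D$ and the action of $\hat h$ and $\hat A$ on them are the limits, in the sense of (10), of those of every averaged representation.*

*Proof.* (a) After division by $\psi_0$, the elements of $\hat t[\alpha]\mathcal D$ are polynomials times the character $\chi_\alpha(\eta)=e^{-2l_P^2Q(\alpha,\eta)}$. Such functions are joint generalized eigenvectors of the shifts, with eigenvalues $\chi_\alpha$. The sum is therefore direct provided these characters are distinct.

If $\chi_\alpha=\chi_{\alpha'}$, then $Q(\alpha-\alpha',\eta)=0$ for all $\eta$. By (5), Stokes' theorem and Lemma 2(b), this gives $\alpha=\alpha'$. So (13) is well defined on $\mathcal E$, and the relations follow directly from (11) and (13).

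(b) For small $\delta$, equations (5) and (8) give
$$\psi[\eta+\gamma_\delta]=P(F_\eta+F_{\gamma_\delta})\,\exp\big[-2l_P^2F_{\gamma_\delta}(\omega\Pi_+F_{\eta+\alpha})\big]\,\psi_0[\eta+\alpha].$$
Stokes' theorem now yields (14). The vanishing (8) is essential here, since any non-zero value of $Q(\gamma_\delta)$ would be of order $\delta^{-2}$. The distribution (14) is the curl of a TT field, so it is symmetric and tracefree.

(c) The averaged states are the functionals $P\phi_0$ evaluated at $F_{\eta,r}$. On them $\hat h$ multiplies by $2l_P^2F$ and $G\hat A(X)$ differentiates along $X$. The resulting action on $P$ is the one in (11) and in (13) with $\alpha=0$. Since $F_{\eta,r}(f)\to F_\eta(f)$, the claim follows from (10). ∎

On the loop itself the limit (12) need not exist. There, (14) supplies contact terms, and by (c) these are the same for all averaging functions.

A different extension of FP changes no state on any polygon. The correspondence that keeps $P$ and $\alpha$ fixed intertwines all the operators, so the two representations are equivalent.

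### 3.3 Physical inner product and graviton states

For real $f\in\mathcal T$, the reality conditions (1) become
$$\hat F(f)^\dagger=\hat F(f),\qquad G\hat A(f)+G\hat A(f)^\dagger=-2l_P^2\,\hat F(\mathrm{curl}f). \tag{15}$$
Let $\mathbb E$ denote the expectation in the centred real Gaussian TT field $F$ with covariance
$$C(f,f')=\frac1{2l_P^2}\int d^3x\;f\cdot\omega^{-1}f' . \tag{16}$$

**Theorem 4.** *(a) There is exactly one inner product on $\mathcal D$ that satisfies (15) and normalizes $\psi_0$. It is*
$$\langle P\psi_0|P'\psi_0\rangle=\mathbb E[\bar PP']. \tag{17}$$
*The completion $\mathcal H$ is the Fock space of gravitons of both helicities, and $\psi_0$ is its vacuum.*

*(b) Inverting loops and reversing their orientation leaves $\psi_0$ invariant and implements parity on $\mathcal H$.*

*(c) The space $\mathcal E$ embeds in the space of antilinear functionals on $\mathcal D$. The embedding intertwines $\hat h$ and $\hat A$, and it takes $\hat t[\alpha]\psi$, for $\psi\in\mathcal D$, to the weak limit of the averaged Fock holonomies applied to $\psi$.*

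*Proof.* (a) Let $\partial_f$ act on $\mathcal D$ through the polynomial. Substitute (13) into (15), and use $\mathrm{curl}=\omega(\Pi_+-\Pi_-)$ on $\mathcal T$. The second condition becomes
$$\partial_f+\partial_f^\dagger=2l_P^2\,\hat F(\omega f). \tag{18}$$
Since $\partial_f\psi_0=0$, it follows that
$$2l_P^2\,\langle\psi_0|F(\omega f)P\,\psi_0\rangle=\langle\psi_0|(\partial_fP)\,\psi_0\rangle .$$
This is Wick's recursion for the covariance (16), and it determines $\langle\psi_0|P\psi_0\rangle=\mathbb E[P]$. The first condition in (15) then gives (17).

Conversely, (17) is well defined by Lemma 2(a). It is positive definite, and it satisfies (18) by Gaussian integration by parts.

The Wick polynomials
$${:}F(f_1)\cdots F(f_n){:}\;\psi_0 \tag{19}$$
span a dense subspace of the $n$-th symmetric power of the completion of $\mathcal T$ in the norm (16). This completion is the one-graviton Hilbert space. By (13) and (18),
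$$G\hat A(f)=\partial_{\Pi_-f}-\partial^\dagger_{\Pi_+f}. \tag{20}$$
So $\hat A$ annihilates gravitons of one helicity and creates those of the other, as in [1]. The normal ordered Hamiltonian $\hat H=\frac G2\int{:}\hat A^\dagger\cdot\hat A{:}$ is then the second quantization of $\hbar\omega$, and its ground state is $\psi_0$.

(b) The operation sends $F_\eta(x)$ to $F_\eta(-x)$. It preserves $I_\epsilon$, because $K$ is even, and hence it preserves $\psi_0$. On (19) it replaces each $f_j(x)$ by $f_j(-x)$. This map preserves $C$ and exchanges the helicities.

(c) The two terms of (20) commute. For a real Schwartz field $X$ we therefore have
$$\langle P\psi_0|e^{G\hat A(X)}P'\psi_0\rangle=\mathbb E\big[\,\overline{P(F-\Pi_+X)}\;P'(F+\Pi_-X)\big]. \tag{21}$$
The right side is a polynomial in finitely many numbers $X(f)$. It has a limit for $X=F_{\alpha,r}$ as $r\to0$, and we take this limit to define $\langle P\psi_0|\hat t[\alpha]P'\psi_0\rangle$. The definition is consistent because the sum $\mathcal E$ is direct. The commutators of $e^{G\hat A(X)}$ with $\hat h$ and $\hat A$ pass to the limit, so the map intertwines these operators.

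To prove injectivity, note that the kernel of the map is invariant under $\hat h$ and $\hat A$. It is thus invariant under the commuting operators $G\hat A(f)+2l_P^2\hat F(\omega\Pi_+f)$. On $\hat t[\alpha]\mathcal D$ these act as $\partial_f-2l_P^2F_\alpha(\omega\Pi_+f)$. By Lemma 2(b), their generalized eigenvalues distinguish different $\alpha$.

A non-zero kernel would therefore contain a non-zero element of a single summand. Applying derivatives, it would contain some $\hat t[\alpha]\psi_0$. This is impossible, because $\langle\psi_0|\hat t[\alpha]\psi_0\rangle=1$. ∎

By (19), the two helicities are described by the same Hermite polynomials, multiplying a parity invariant vacuum. The handedness of the connection survives only in the local term (3), that is, in the part of (14) supported on the loop.

### 3.4 The inner product as an integral over loops

The Gaussian field in (17) is not a loop. We now remove this auxiliary object as well.

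A *line* $\ell$ is specified by a colour $i$, a direction $\theta\in S^2$ and a point $y\perp\theta$. Put
$$F_\ell(f)=\int\theta^af_{ai}(y+s\theta)\,ds .$$
Test fields decay rapidly, so this is the limit of $F_\eta(f)$ for polygons that follow $\ell$ and close far away. For $\psi\in\mathcal D$, the ratio $\psi/\psi_0$ thus extends to finite sums of lines.

Give the lines of each colour the measure
$$d\mu=\rho\,\frac{d\theta}{4\pi}\,d^2y .$$
A *random weave* $\Delta$ is the Poisson process of lines with intensity $\mu$. Its mean length per unit volume is $\rho$ for each colour. Write $\mathbb E_\Delta$ for the expectation over weaves, and $F_\Delta=\sum_{\ell\in\Delta}F_\ell$.

For an $n$-graviton state $\psi\in\mathcal D$ define
$$u_\psi(\ell_1,\dots,\ell_n)=\sum_{S\subset\{1,\dots,n\}}(-1)^{n-|S|}\,\frac{\psi}{\psi_0}\Big[\sum_{j\in S}\ell_j\Big],\qquad (W\psi)(\Delta)=\sum_{\{\ell_1,\dots,\ell_n\}\subset\Delta}u_\psi(\ell_1,\dots,\ell_n).$$
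The second sum runs over sets of $n$ distinct lines. Extend $W$ linearly to $\mathcal D$. On the vacuum and on one-graviton states, $W\psi$ is just $\psi/\psi_0$ evaluated on the weave.

**Theorem 5.** *Let $\rho=1/\pi l_P^2$.*

*(a) For $n$-graviton states,*
$$\langle\chi|\psi\rangle=\frac1{n!}\int\overline{u_\chi}\;u_\psi\;d\mu(\ell_1)\cdots d\mu(\ell_n).$$

*(b) For all $\chi,\psi\in\mathcal D$,*
$$\langle\chi|\psi\rangle=\mathbb E_\Delta\big[\overline{W\chi}\;W\psi\big],\qquad\langle\chi|\hat h(f)\psi\rangle=2l_P^2\,\mathbb E_\Delta\big[\overline{W\chi}\;F_\Delta(f)\,W\psi\big].$$
*In particular, $W$ extends to an isometry of all of $\mathcal H$ into the square integrable functions of the weave.*

*(c) For $\tau>0$, the value of $W(e^{-\tau\hat H/\hbar}\psi)$ at $\Delta$ is the mean of $W\psi$ over the weaves obtained by translating the lines of $\Delta$ independently, with probability density $\tau/\pi^2(|x|^2+\tau^2)^2$.*

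*For any other value of $\rho$, the map $W$ is not an isometry.*

*Proof.* Let $\tilde f$ be the unitary Fourier transform of $f$. The Fourier slice formula and Plancherel's theorem in $y$ give
$$\int d^2y\,|F_\ell(f)|^2=2\pi\int d^3k\;\delta(k\cdot\theta)\,|\theta^a\tilde f_{ai}(k)|^2 .$$
Also $\int d\theta\,\delta(k\cdot\theta)\,\theta_a\theta_b=\pi p_{ab}/|k|$. Summing over colours and polarizing, we obtain
$$\int d\mu\;F_\ell(f)F_\ell(f')=\frac{\pi\rho}2\int d^3x\;f\cdot\omega^{-1}f'=\pi\rho\,l_P^2\;C(f,f'). \tag{22}$$
This equals $C$ exactly when $\rho=1/\pi l_P^2$.

By polarization it suffices to treat the states $\psi_n={:}F(f)^n{:}\,\psi_0$ with real $f$. An $n$-th finite difference annihilates polynomials of lower degree, so
$$u_{\psi_n}=n!\prod_{j=1}^nF_{\ell_j}(f).$$
Together with (22), this proves (a). It also gives the generating function
$$\sum_n\frac{z^n}{n!}\,W\psi_n=\prod_{\ell\in\Delta}\big(1+zF_\ell(f)\big). \tag{23}$$

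For a $\mu$-integrable function $\varphi$, the Poisson process satisfies $\mathbb E_\Delta\prod_\ell(1+\varphi(\ell))=\exp\int\varphi\,d\mu$ [17]. Each $F_\ell(f)$ is bounded and integrable. The same formula with absolute values therefore justifies all the expansions below.

Apply the formula to the product of three expressions (23), with parameters $z_j$ and test fields $f_j$. Reversing a line changes the sign of $F_\ell$ and preserves $\mu$. So the linear and cubic terms in the exponent integrate to zero, and (22) gives
$$\mathbb E_\Delta\prod_{j=1}^3\prod_{\ell\in\Delta}\big(1+z_jF_\ell(f_j)\big)=\exp\sum_{j<m}z_jz_m\,C(f_j,f_m)=\mathbb E\prod_{j=1}^3{:}e^{z_jF(f_j)}{:}\;.$$
The terms of order zero and one in $z_3$ are the two identities in (b). The last assertion of the theorem follows from the same calculation on one-graviton states.

Finally, $e^{-\tau\hat H/\hbar}$ replaces $f$ by $e^{-\tau\omega}f$ in $\psi_n$. The operator $e^{-\tau\omega}$ is convolution with the density in (c). Hence $F_\ell(e^{-\tau\omega}f)$ is the mean of $F_\ell(f)$ over translates of $\ell$. Each line occurs only once in (23), so averaging over independent translations gives (c). The interchange of mean and product is justified almost surely, because $\mu$ is translation invariant and $|F_\ell(f)|$ is integrable. ∎

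Every vector of the Fock space is thus a function of bare lines, defined almost everywhere. The metric acts by multiplication with the bare form factor, followed by projection onto the range of $W$.

## 4 Discussion

We have constructed the self-dual loop representation of linearized gravity without an averaging function. The vacuum is (9), the graviton states are (19), and the inner product is given equally by (17) and by Theorem 5. Some remarks follow.

- The factor $\psi_0$ cannot simply be dropped. On the polynomials alone, the shift $\hat t[\alpha]$ would be the exponential of an annihilation operator, as in the positive frequency representation [6]. It is $\psi_0$ that makes the loop derivative equal to the self-dual magnetic field.

- ARS attributed the severity of their divergences to the dimension of $G$. That dimension is also the reason why the finite part is unique. Local functionals of a polygon grow polynomially under dilations, whereas $Q$ decays as $\lambda^{-2}$. In Maxwell theory the kernel has degree $-2$, and the corner integral in Theorem 1 produces the familiar cusp logarithm [18].

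- The restriction to polygons in Theorem 2 cannot be lifted. On piecewise analytic loops, let $\kappa$ be the curvature of the support. Multiplying a solution of (V1)–(V3) by $\exp(l_P\int\kappa^2ds)$ gives another solution. By Lemma 2(a), this freedom does not affect the identification of states.

- Theorems 1 and 2 also apply to real connections. For any Barbero–Immirzi parameter, the averaged vacuum of [3] has the form $\exp(-c_+q_+-c_-q_-)$ with constants $c_\pm$. Its renormalized limit on polygons is $\exp[-(c_++c_-)Q]$, so the chiral phase disappears there too.

- The Planck density in Theorem 5 was derived from the reality conditions, with no reference to an area operator. It arises because the shot noise of straight lines and the vacuum fluctuations of the metric both have the spectrum $1/|k|$. A density of the same order is needed to approximate a flat metric in the full theory [12]. Whether one weave can account for both the background and its fluctuations remains open.

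## References

[1] A. Ashtekar, C. Rovelli and L. Smolin, Phys. Rev. D44, 1740 (1991); hep-th/9202054.

[2] M. Varadarajan, Phys. Rev. D61, 104001 (2000).

[3] M. Varadarajan, Phys. Rev. D66, 024017 (2002); gr-qc/0204067.

[4] M. Varadarajan, Class. Quant. Grav. 22, 1207 (2005); gr-qc/0410120.

[5] A. Ashtekar and A. Corichi, Class. Quant. Grav. 14, A43 (1997); gr-qc/9608017.

[6] A. Ashtekar and C. Rovelli, Class. Quant. Grav. 9, 1121 (1992); hep-th/9202063.

[7] M. Carrión Álvarez, Ph.D. thesis, University of California, Riverside (2004); math-ph/0412032.

[8] J.-L. Brylinski, Int. J. Math. 10, 415 (1999); dg-ga/9710011.

[9] J. O'Hara and G. Solanes, Math. Nachr. 291, 1356 (2018); arXiv:1512.07935.

[10] C. Brouder, N. V. Dang, C. Laurent-Gengoux and K. Rejzner, J. Math. Phys. 59, 023508 (2018).

[11] P. McMullen, Proc. London Math. Soc. 35, 113 (1977).

[12] A. Ashtekar, C. Rovelli and L. Smolin, Phys. Rev. Lett. 69, 237 (1992).

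[13] J. Iwasaki and C. Rovelli, Int. J. Mod. Phys. D1, 533 (1993).

[14] F. Conrady, Free vacuum for loop quantum gravity, gr-qc/0409036.

[15] L. Bombelli, Statistical geometry of random weave states, gr-qc/0101080.

[16] F. Natterer, *The Mathematics of Computerized Tomography* (Teubner, Stuttgart, 1986).

[17] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, Cambridge, 2017).

[18] A. M. Polyakov, Nucl. Phys. B164, 171 (1980).
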